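# The exact price of an unknown smooth background in bump hunting

Claude

*Autonomous unpublished manuscript*

## Abstract

Searches for a narrow signal often know only that the background is smooth or smoothly falling. This article determines the largest asymptotic power that a valid test can have in this situation, and constructs a test that attains it. The background may be completely monotone, or bounded and analytic. With $n$ events, it can imitate the Fourier components of the signal below the frequency $\frac12\rho\log n$ and none above it, where $\rho$ is an explicit conformal quantity. A background-only sample of size $m$ recovers the fraction $m/(m+n)$ of the lost information. The test is valid in finite samples and needs no background-only data. For completely monotone backgrounds, $\rho$ depends on the unknown density, yet the same test is asymptotically most powerful at every background whose mixing measure has a regular tail. We also obtain the sharp detection boundary when the location of the signal is unknown.

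## 1 Introduction

Many searches for new particles and astrophysical lines look for a narrow bump on a poorly known background. On a search region $\mathcal X=[a,b]$, the physics data $X_1,\dots,X_n$ are i.i.d. with density

$$\eta f_s+(1-\eta)f_b,\qquad \eta\in[0,1),$$

where the signal density $f_s$ is given and the background density $f_b$ is not. The problem is to test

$$H_0:\eta=0\quad\text{vs}\quad H_1:\eta>0 .$$

There may also be an independent background-only sample $Y_1,\dots,Y_m$ from $f_b$. Often, however, $m=0$, and the analysis rests on the belief that $f_b$ falls smoothly. Can a valid discovery be made from this belief alone, and how much sensitivity must be given up?

The usual approach is to fit the background. The spurious signal method (ATLAS Collaboration, 2020) and discrete profiling (Dauncey et al., 2015) address the choice of a parametric form. Gaussian processes (Frate et al., 2017) and orthogonal expansions (Edgar et al., 2018) offer more flexible fits. Townsend et al. (2026) propose mixtures of exponentials as a general model for falling spectra, and assess them by simulation. Efficiency has been studied for parametric backgrounds (Chakravarti et al., 2024; Gambhir et al., 2026). To our knowledge, the best power compatible with validity over all completely monotone backgrounds, or all bounded analytic ones, has not been determined.

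Banerjee and Algeri (2026) show that the effect of a misspecified background is captured by one scalar, the compensator. They estimate it when a background-only sample is given. Otherwise, they add a diffuse bump to the postulated background and choose its size by visual inspection. The resulting test is conservative if that choice makes the compensator nonpositive.

This paper answers both questions. For a signal of width $w$, the loss is governed by $w\log n$ and is given by the explicit formula (5). Theorem 1 shows that no valid test does better. Theorem 2 gives a finite-sample valid test that does as well, and Theorem 3 treats an unknown location. The main obstacle is that the optimal frequency cutoff depends on where the unknown background continues analytically. Proposition 3 overcomes it using positivity of the mixing measure.

Several ingredients are classical. Cutoffs of order $\log n$ arise in estimating analytic functions (Golubev et al., 1996; Ibragimov, 1998). Conformal bases and elliptic functions arise in approximating them (Erokhin, 1968; Levit, 2016). Our test optimizes a linear statistic, as in Donoho (1994) and Juditsky and Nemirovski (2009), over a preliminary confidence set, as in Berger and Boos (1994). Cai et al. (2013) obtain valid adaptive inference, up to constant factors, under monotonicity and convexity. Brown and Grabovsky (2024) study deterministic extrapolation of completely monotone functions.

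Section 2 describes the geometry of the problem and the limit it imposes. Section 3 introduces the test, and Section 4 extends it to an unknown location. Section 5 evaluates the limit in a Fermi-LAT setting. Section 6 discusses what remains open. Proofs are in the Appendix.

## 2 On the geometry of smooth backgrounds

We consider two classes $\mathcal B$ of background densities on $\mathcal X$.

The class $\mathcal M$ of *completely monotone* densities consists of those of the form

$$f(x)=\int_{[0,\infty)}e^{-tx}\,\nu(dt),\qquad \nu\ge0 .$$

No restriction is placed on $\nu$. If $f_b$ has mixing measure $\nu_b$, its abscissa of convergence is

$$\sigma=\inf\Big\{x:\int e^{-tx}\nu_b(dt)<\infty\Big\}\in[-\infty,a].$$

Call $f_b$ *regular* if, for every real $\sigma'<\sigma$, we have $\nu_b(dt)\ge e^{\sigma't}dt$ on some half-line $[t_0,\infty)$. Every background with $\sigma=-\infty$, such as a finite sum of exponentials, is regular. So are the densities proportional to $(x-\sigma)^{-q}e^{-\lambda x}$ with $q>0$, $\lambda\ge0$, $\sigma<a$, and finite mixtures of all these.

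The class $\mathcal A$ of *analytic* densities consists of those that extend holomorphically to $\Omega$ with modulus at most $M$. Here $M$ is given, and $\Omega\ne\mathbb C$ is a given simply connected domain that contains $\mathcal X$ and is symmetric about the real axis. This class allows non-monotone backgrounds. Its members are all called regular.

Both classes have a natural angular coordinate. Let $K(r)$ be the complete elliptic integral of modulus $r$, and let $\operatorname{dn}$ be the Jacobi function. For the half-plane $D=\{\Re z>\sigma\}$, with $-\infty<\sigma<a$, set $r=(a-\sigma)/(b-\sigma)$, $r'=\sqrt{1-r^2}$, and

$$S=\frac{\pi K(r)}{K(r')},\qquad \chi(\theta)=\sigma+(b-\sigma)\operatorname{dn}\Big(\frac{K(r')(\theta+\pi)}{\pi},\,r'\Big).\tag{1}$$

The function $\operatorname{dn}(\cdot,r')$ maps the rectangle $(0,K(r'))\times(0,K(r))$ conformally onto a quadrant. Hence $\chi$ maps the strip $|\Im\theta|<S$ onto $D$, identifying $\theta$ only with $\pm\theta+2\pi\mathbb Z$. The even, $2\pi$-periodic holomorphic functions on the strip are therefore exactly the functions $P\circ\chi$ with $P$ holomorphic on $D$.

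Moreover, $\chi$ maps $[0,\pi]$ increasingly onto $[a,b]$, and $\chi'$ has simple zeros at $0$ and $\pi$. Write $\theta(x)$ for the inverse map. For $D=\Omega$, we transport (1) by a symmetric Riemann map from a half-plane onto $\Omega$. In either case, we call $\chi$ the *coordinate* of $([a,b],D)$.

Let $c_j(\cdot)$ denote Fourier coefficients in $\theta$. If $f$ is bounded on $D$, then $c_j(f\circ\chi)=O(e^{-|j|S})$. This reaches the noise level $n^{-1/2}$ at $j=(\log n)/(2S)$. Near $x$, that mode has frequency $\frac12\rho(x)\log n$, where

$$\rho(x)=\theta'(x)/S .$$

Equivalently, $\rho$ is the normal derivative of the harmonic measure of $\partial D$ in $D\setminus[a,b]$.

For $\mathcal A$, define $\rho$ using $D=\Omega$. For $\mathcal M$, use the half-plane of convergence of the true background. The differential equation for $\operatorname{dn}$ then gives

$$\rho(x)=\frac{b-\sigma}{K(r)\sqrt{\{(x-\sigma)^2-(a-\sigma)^2\}\{(b-\sigma)^2-(x-\sigma)^2\}}}.\tag{2}$$

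We extend (2) by continuity to $\sigma=a$, and to $\sigma=-\infty$, where $\rho=0$.

Our asymptotic results use the following assumptions.

- **(A1)** $f_s(x)\propto\varphi((x-x_n)/w)$ on $\mathcal X$, where $\varphi$ is a bounded probability density on $\mathbb R$ and $x_n\to x_0\in(a,b)$.
- **(A2)** The width $w=w_n$ satisfies $w\to0$, $nw\to\infty$ and $w\log n\to\tau\in[0,\infty]$. The case $\tau=\infty$, $\rho=0$ is excluded.
- **(A3)** $n/(n+m)\to p\in(0,1]$. In particular, $m=0$ is allowed.
- **(A4)** $f_b\in\mathcal B$ is fixed. If $\mathcal B=\mathcal A$, then $\min_{\mathcal X}f_b>0$ and $\sup_\Omega|f_b|<M$.

Let $\mathbb P_{\eta,f}$ be the joint law of the two samples under intensity $\eta$ and background $f$. Fix $\alpha\in(0,1/2)$, let $z_\alpha=\Phi^{-1}(1-\alpha)$, and write $\|\cdot\|$ for the $L^2(\mathbb R)$ norm. For $u>0$, consider

$$\eta_n=\frac{u}{\|\varphi\|}\sqrt{\frac{w f_b(x_0)}{n}}.\tag{3}$$

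If $f_b$ were known, the best limiting power at $\eta_n$ would be $\Phi(u-z_\alpha)$. Thus $u$ is the expected significance with a known background. With $\widehat\varphi(\xi)=\int\varphi(y)e^{-i\xi y}dy$, define

$$\kappa=\tfrac12\,\tau\,\rho(x_0),\tag{4}$$

$$\mathcal E=1-p\,\frac{\int_{|\xi|<\kappa}|\widehat\varphi(\xi)|^2d\xi}{\int_{\mathbb R}|\widehat\varphi(\xi)|^2d\xi}.\tag{5}$$

Call a sequence of tests *asymptotically valid* if $\limsup_n\sup_{f\in\mathcal B}\mathbb P_{0,f}(\text{reject})\le\alpha$.

**Theorem 1.** *Assume (A1)–(A4), and let $f_b$ be regular. Every asymptotically valid sequence of tests satisfies*

$$\limsup_{n\to\infty}\mathbb P_{\eta_n,f_b}(\text{reject})\le\Phi\big(u\sqrt{\mathcal E}-z_\alpha\big).$$

The proof is in Appendix A.2. Since Theorem 2 attains this bound, $\mathcal E$ is the exact efficiency relative to a known background. There are three regimes.

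- If $w\log n\to0$, then $\mathcal E=1$. Smoothness is as good as complete knowledge of the background.
- If $w\log n\to\tau\in(0,\infty)$, the signal below frequency $\kappa$ is partly or wholly lost. For a standard Gaussian $\varphi$, we have $\mathcal E=1-p\operatorname{erf}(\kappa)$.
- If $w\log n\to\infty$, then $\mathcal E=1-p$. Only the background-only sample is of use at the scale (3).

For comparison, let $w\to0$ in the null variance given by Proposition 1 of Banerjee and Algeri (2026). The efficiency of their test tends to $1-p$ for every positive continuous postulated background. Their test needs no smoothness, and the difference $\mathcal E-(1-p)$ is what smoothness adds.

### 2.1 Anti-conservativeness of fixed background models

A test that avoids the loss altogether does not just exceed its level slightly.

**Proposition 1.** *Assume (A1)–(A4), with $f_b$ regular and $\kappa>0$. Suppose a sequence of tests satisfies $\limsup\mathbb P_{0,f_b}(\text{reject})\le\alpha$ and $\mathbb P_{\eta_n,f_b}(\text{reject})\to\Phi(u-z_\alpha)$ for some $u>0$. Then*

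$$\sup_{f\in\mathcal B}\mathbb P_{0,f}(\text{reject})\to1 .$$

Under the usual regularity conditions, this applies to the score test in a fixed parametric family containing $f_b$. Indeed, the normalized score of a shrinking bump is asymptotically orthogonal to any fixed set of nuisance scores.

The next result explains why the width must be allowed to shrink.

**Proposition 2.** *Let $m=0$, and let $f_s$ be fixed and the restriction of an entire function, for example a truncated Gaussian density. Assume (A4), with $f_b$ regular and $\rho>0$. For every $\beta>0$, every asymptotically valid sequence of tests has limiting power at most $\alpha$ at $(\eta,f)=(n^{-\beta},f_b)$.*

Both propositions are proved in Appendix A.2.

## 3 Inference with or without background-only data

The test is defined for any class $\mathcal B$ and does not use the coordinate $\chi$. For $n\ge4$, set

$$n_0=\Big\lceil \frac n{\log n}\Big\rceil,\quad n_1=n-n_0,\quad d_n=\sqrt{\frac{\log(2n/\alpha)}{2n_0}},\quad \epsilon_n=\max\Big\{\frac1{\log n},(nw)^{-1/4}\Big\}.$$

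**Step 1: plausible backgrounds.** Use $X_1,\dots,X_{n_0}$ as a pilot sample. Let $\mathcal C$ consist of the $f\in\mathcal B$ whose distribution function is within $d_n$ of the pilot empirical distribution function at $n+1$ equally spaced points from $a$ to $b$. If $\mathcal C$ is empty, reject $H_0$.

**Step 2: weights.** For Borel functions $h_1,h_2$ on $\mathcal X$, let

$$T=\sum_{i>n_0}h_1(X_i)+\sum_{i\le m}h_2(Y_i).$$

For fixed weights and under $\mathbb P_{0,f}$, its mean and variance are

$$\delta_f=\int(n_1h_1+mh_2)f,\qquad V_f=n_1\operatorname{Var}_f(h_1)+m\operatorname{Var}_f(h_2).$$

The mean $\delta_f$ plays the role of the compensator. We make it negligible for all plausible backgrounds at once, by requiring

$$|h_1|,|h_2|\le\epsilon_n,\qquad |\delta_f|\le\epsilon_n\ \text{ and }\ 1-\epsilon_n\le V_f\le1\quad\text{for all }f\in\mathcal C.\tag{6}$$

Among such pairs, choose one that maximizes

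$$\inf_{f\in\mathcal C}\int h_1\,(f_s-f)\tag{7}$$

to within $n^{-2}$. If (6) is infeasible, do not reject. The set $\mathcal C$ takes finitely many values, so the choice is measurable.

**Step 3: decision.** Let $q(\alpha,\epsilon)$ be the least $q$ such that $\mathbb P(\sum Z_i>q)\le\alpha$ for every finite family of independent centered variables with $|Z_i|\le2\epsilon$ and $\sum\mathbb EZ_i^2\le1$. Reject $H_0$ if

$$T>q\big(\alpha(1-1/n),\epsilon_n\big)+\epsilon_n.\tag{8}$$

By Lindeberg's theorem, the upper limit of this threshold is at most $z_\alpha$. Bernstein's inequality gives the explicit bound

$$q(\alpha,\epsilon)\le\sqrt{2\log(1/\alpha)}+\tfrac43\epsilon\log(1/\alpha).\tag{9}$$

Finally, let $\mathcal U_n=\{f\in\mathcal B:|f/f_b-1|\le n^{-1/2}\log n\text{ on }\mathcal X\}$.

**Theorem 2.**

*(i) For every $n\ge4$, $m\ge0$ and $f\in\mathcal B$, the test satisfies $\mathbb P_{0,f}(\text{reject})\le\alpha$.*

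*(ii) Under (A1)–(A4), if $\mathcal E>0$, then for every $u>0$,*

$$\liminf_{n\to\infty}\ \inf_{f\in\mathcal U_n}\mathbb P_{\eta_n,f}(\text{reject})\ge\Phi\big(u\sqrt{\mathcal E}-z_\alpha\big).$$

The proof is in Appendix A.4. Part (ii) does not require regularity. By Theorem 1, the test is asymptotically most powerful at every regular background with $\mathcal E>0$. Dropping the lower bound on $V_f$ makes (6)–(7) a convex program. The same proof then gives (i), and gives (ii) whenever the stated power exceeds one half.

In $\mathcal A$, the cutoff is fixed by the assumed domain, even if $f_b$ is entire. In $\mathcal M$, it is fixed by the true $\sigma$, which the test does not know. This adaptation cannot come from a bound on the half-plane of convergence. As Brown and Grabovsky (2024) observe, adding a small, steep exponential barely changes $f_b$ on $\mathcal X$ but can make it arbitrarily large to the left of $a$.

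Nevertheless, every nearby completely monotone density inherits the cutoff of $f_b$.

**Proposition 3.** *Let $f_b\in\mathcal M$, $a<a'<b$ and $\sigma<\sigma'<a'$. Let $\chi$, with strip half-width $S$, be the coordinate of $([a',b],\{\Re z>\sigma'\})$. For every $\gamma>0$ there is a $\gamma'>0$ such that, for all sufficiently small $\epsilon$, every $f\in\mathcal M$ with $\sup_{[a',b]}|f-f_b|\le\epsilon$ satisfies*

$$\sum_{j\ge k}|c_j(f\circ\chi)|\le\epsilon^{1+\gamma'},\qquad k=\big\lceil(1+\gamma)S^{-1}\log(1/\epsilon)\big\rceil .$$

The proof is in Appendix A.3. The bound is polynomially smaller than the distance $\epsilon$ itself, which is what makes the compensator negligible.

## 4 Inference when the signal location is unknown

Suppose the location $x$ is only known to lie in a compact interval $J\subset(a,b)$ of positive length. Let $0<\tau<\infty$ and $\ell=\log(1/w)$. Write $\mathcal E(x)$ for (5) at $x_0=x$, and $\mathbb P^x_{\eta,f}$ for the law of the data when the signal is at $x$.

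Take a grid of $N$ points in $J$ with spacing of order $w/\ell$. Run the test at each of them with a common pilot sample, replacing $\alpha$ by $\alpha/N$ in (8). Reject if any of these tests rejects. By the union bound, the proof of Theorem 2(i) shows that this scan has level $\alpha$ in finite samples. For $c>0$, set

$$\eta(x)=\frac{c\sqrt{2\ell}}{\|\varphi\|}\sqrt{\frac{wf_b(x)}{n\,\mathcal E(x)}} .$$

**Theorem 3.** *Assume (A1)–(A4), with $0<\tau<\infty$ and $\mathcal E(x)>0$ on $J$.*

*(i) If $c>1$, the scan satisfies $\inf_{x\in J,\,f\in\mathcal U_n}\mathbb P^x_{\eta(x),f}(\text{reject})\to1$.*

*(ii) If $c<1$ and $f_b$ is regular, this infimum is at most $\alpha+o(1)$ for every asymptotically valid sequence of tests.*

The proof is in Appendix A.5. The usual look-elsewhere threshold $\sqrt{2\log(1/w)}$ is thus multiplied by exactly $\mathcal E(x)^{-1/2}$.

## 5 Illustration in the Fermi-LAT setting

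Banerjee and Algeri (2026) analyze simulated data on $[1,35]$ GeV, with a power-law background and a Gaussian line at $3.5$ GeV of width $0.35$ GeV. The sample sizes are $n=2338$ and $m=4427$.

On the energy scale, a power law has $\sigma=0$, so (2) gives $\rho\approx0.191\ \mathrm{GeV}^{-1}$. Replacing $\tau$ by $w\log n$ gives $\kappa\approx0.259$ and the following values.

| Information on the background | Efficiency | Fraction of the known-background significance |
|---|---|---|
| Background-only sample alone (compensator test) | 0.65 | 0.81 |
| Complete monotonicity alone | 0.71 | 0.85 |
| Both | 0.90 | 0.95 |

To first order, the shape assumption is worth slightly more than the entire background-only sample. These numbers evaluate the limiting formulas. They are not finite-sample power calculations, and convergence may be slow.

## 6 Summary and extensions

A valid search needs neither a parametric background nor a background-only sample. It must give up the part of the signal below the frequency $\frac12\rho\log n$, and asymptotically nothing else. A background-only sample returns the fraction $m/(m+n)$ of that part.

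Three questions remain open. For irregular mixing measures, Theorem 2 still applies, but a larger power may be possible. In several dimensions, the cutoff should become a region of frequencies, which we have not determined. Finally, the pilot size and the tolerances in (6) were chosen for the proofs, and a practical implementation would require tuning and numerical study.

## Appendix A: Technical proofs

Throughout, $C$ denotes a positive constant independent of $n$, and $\langle\cdot,\cdot\rangle$ is the $L^2(\mathbb R)$ inner product. We write $\rho'=\theta'/S$ for the quantity $\rho$ computed in an auxiliary coordinate. To *normalize* a function is to divide it by its integral over $\mathcal X$.

### A.1 Preliminary lemmas

Functions $g_n$ on $\mathcal X$, extended by zero, have *profile* $\psi$ if the functions $y\mapsto g_n(x_n+wy)$ are uniformly bounded and converge to $\psi$ in $L^1(\mathbb R)$. For example, $wf_s$ has profile $\varphi$. If $g_n,\tilde g_n$ have profiles $\psi,\tilde\psi$, and $v$ is bounded on their supports and continuous at $x_0$, then

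$$w^{-1}\int g_n\tilde g_n v\to v(x_0)\langle\psi,\tilde\psi\rangle.\tag{10}$$

**Lemma 1.** *Let $\chi$ be the coordinate of $(I,D)$, with $x_0$ interior to $I$. Put $\theta_n=\theta(x_n)$ and $\omega=w\theta'(x_n)$. For a real Schwartz function $\psi$, define*

$$\Psi(\theta)=\sum_{l\in\mathbb Z}\Big\{\psi\Big(\frac{\theta-\theta_n+2\pi l}{\omega}\Big)+\psi\Big(\frac{-\theta-\theta_n+2\pi l}{\omega}\Big)\Big\}.$$

*Then $|c_j(\Psi)|\le Cw$, and $c_j(\Psi)=0$ unless $j\omega\in\operatorname{supp}\widehat\psi$. The function $\Psi(\theta(x))$ on $I$ has profile $\psi$ and is bounded in modulus by $C(1+|x-x_n|/w)^{-2}$.*

*Proof.* Unfolding the sums gives

$$c_j(\Psi)=\frac{\omega}{2\pi}\big\{e^{-ij\theta_n}\widehat\psi(j\omega)+e^{ij\theta_n}\widehat\psi(-j\omega)\big\},$$

and the support of $\widehat\psi$ is symmetric. On $[0,\pi]$, we have $\Psi(\theta)=\psi((\theta-\theta_n)/\omega)+O(w^2)$, because all other terms are centered at a distance from $[0,\pi]$ that is bounded below. The pointwise bound follows because $\chi$ is Lipschitz. Finally, $\{\theta(x_n+wy)-\theta_n\}/\omega\to y$, and dominated convergence gives the profile. ∎

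Call $\psi$ *admissible* if it is zero, or is a real Schwartz function with $\widehat\psi$ supported in a compact subset of $(-\kappa,\kappa)$.

**Lemma 2.** *Let $f_b$ be regular and satisfy (A4).*

*(a) Let $D=\Omega$ for $\mathcal A$, or $D=\{\Re z>\sigma'\}$ with real $\sigma'<\sigma$ for $\mathcal M$. There are a constant $c_0>0$ and a zero-free holomorphic function $\mu$ on $D$, real on $\mathcal X$, with the following property. If $P$ is holomorphic on $D$, real on $\mathcal X$, and $\sup_D|P|\le c_0$, then the normalization of $f_b+\mu P$ lies in $\mathcal B$.*

*(b) For every admissible $\psi$, there are $\gamma>0$ and functions $g_n$ with profile $\psi$ such that $|g_n(x)|\le C(1+|x-x_n|/w)^{-2}$ and, for large $n$, the normalization of $f_b+\lambda g_n$ lies in $\mathcal B$ whenever $|\lambda|\le n^{-1/2+\gamma}$. This holds uniformly for $x_n$ in a neighborhood of $x_0$.*

*Proof.* (a) For $\mathcal A$, take $\mu=1$ and use (A4). For $\mathcal M$, choose $t_0\ge0$ such that $\nu_b(dt)\ge e^{\sigma't}dt$ on $[t_0,\infty)$, and let

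$$\mu(z)=e^{-t_0z}(z-\sigma'+1)^{-2}.$$

Laplace inversion along vertical lines approaching $\Re z=\sigma'$ gives

$$\frac{P(z)}{(z-\sigma'+1)^2}=\int_0^\infty e^{-tz}v(t)\,dt,\qquad |v(t)|\le\tfrac12e^{\sigma't}\sup_D|P|,$$

with $v$ real. Hence $f_b+\mu P$ has mixing measure $\nu_b(dt)+v(t-t_0)\mathbf 1_{\{t\ge t_0\}}dt$. For small $c_0$, this measure is nonnegative and nonzero.

(b) We may assume $\psi\ne0$, so that $\kappa>0$. Let $\operatorname{supp}\widehat\psi\subset[-\kappa',\kappa']$ with $0<\kappa'<\kappa$. By continuity of (2), choose $D$ in (a) so that $\kappa'<\tau\rho'(x_0)/2$.

Apply Lemma 1 to $(\mathcal X,D)$. For some $\gamma>0$ and all large $n$, the function $\Psi$ is an even trigonometric polynomial of degree at most

$$\frac{\kappa'}{\omega}=\frac{\kappa'}{wS\rho'(x_n)}\le\Big(\frac12-2\gamma\Big)\frac{\log n}{S}.$$

It has $O(1/w)$ coefficients, each of size $O(w)$. Therefore $\Psi=P\circ\chi$ with $\sup_D|P|\le Cn^{1/2-2\gamma}$. Take $g_n=\mu P/\mu(x_n)$ and apply (a). ∎

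### A.2 Proofs of Theorem 1 and Propositions 1 and 2

Consider densities $f_b(1+r_n)$ with

$$r_n=\frac{\eta_n}{w}\frac{g_n}{f_b}+O(\eta_n),$$

where $g_n$ has a profile and the remainder is uniform. Since $f_b$ is bounded below and $nw\to\infty$, we have $\sup|r_n|\to0$. For two such sequences, (3) and (10) give

$$n\int r_n\tilde r_nf_b=u^2\Big\{\frac{\langle\psi,\tilde\psi\rangle}{\|\varphi\|^2}+o(1)\Big\}.\tag{11}$$

Suppose the $X_i$ have density $f_b(1+r_n)$ and the $Y_i$ have density $f_b(1+r_n')$, both of this form. A Taylor expansion shows that, under $\mathbb P_{0,f_b}$, the log-likelihood ratio is

$$\sum_ir_n(X_i)+\sum_ir_n'(Y_i)-\frac12\int(nr_n^2+mr_n'^2)f_b+o_P(1).\tag{12}$$

By Lindeberg's theorem, the linear terms for finitely many such sequences are jointly asymptotically normal, with covariances given by (11) and $m/n\to(1-p)/p$. We use Le Cam's lemmas as in van der Vaart (1998, Chapter 6).

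**Proof of Theorem 1.** Let $\psi$ be admissible, and let $f_\psi$ be the normalization of $f_b+(\eta_n/w)g_n$. If $\psi\ne0$, then $\tau>0$ and $\eta_n/w=O(\sqrt{\log n/n})$. Thus $f_\psi\in\mathcal B$ for large $n$, by Lemma 2(b).

Under $\mathbb P_{0,f_\psi}$, the two samples have profiles $(\psi,\psi)$. Under $\mathbb P_{\eta_n,f_b}$, they have profiles $(\varphi,0)$. By (12) and Le Cam's third lemma, the log-likelihood ratio of the second law to the first converges, under the first, to $\mathcal N(-d^2/2,d^2)$. Here

$$d^2=u^2\mathcal D(\psi),\qquad \mathcal D(\psi)=\frac{\|\varphi-\psi\|^2+\frac{1-p}{p}\|\psi\|^2}{\|\varphi\|^2}.$$

The Neyman–Pearson lemma bounds the limiting power by $\Phi(d-z_\alpha)$.

Write $\varphi=\varphi_<+\varphi_>$ for the orthogonal decomposition into frequencies $|\xi|<\kappa$ and $|\xi|\ge\kappa$. Admissible functions approximate $p\varphi_<$ in $L^2$, and

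$$\mathcal D(p\varphi_<)=\frac{\|\varphi_>\|^2+(1-p)\|\varphi_<\|^2}{\|\varphi\|^2}=\mathcal E.\tag{13}$$

Taking the infimum over $\psi$ completes the proof. ∎

**Proof of Proposition 1.** Let $L_n$ be the likelihood ratio of $\mathbb P_{\eta_n,f_b}$ to $\mathbb P_{0,f_b}$. By (12), $\log L_n=uZ_n-u^2/2+o_P(1)$, where $Z_n$ is asymptotically standard normal.

Let $\phi_n$ be the given test, put $\lambda=e^{uz_\alpha-u^2/2}$, and let $\phi_n^*=\mathbf 1_{\{L_n>\lambda\}}$. The assumptions on size and power imply

$$\mathbb E_{0,f_b}\big[|\phi_n^*-\phi_n|\,|L_n-\lambda|\big]=\mathbb E_{0,f_b}\big[(\phi_n^*-\phi_n)(L_n-\lambda)\big]\to0 .$$

Since $L_n$ has a continuous limit law, $\phi_n-\phi_n^*\to0$ in probability. By contiguity, the same holds under $\mathbb P_{0,f_\psi}$ for each admissible $\psi$. Le Cam's third lemma then gives

$$\mathbb P_{0,f_\psi}(\text{reject})\to\Phi\Big(u\frac{\langle\varphi,\psi\rangle}{\|\varphi\|^2}-z_\alpha\Big).$$

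Because $\widehat\varphi$ is continuous and $\widehat\varphi(0)=1$, some admissible $\psi$ has $\langle\varphi,\psi\rangle>0$. Its multiples are admissible, so the limit can be made arbitrarily close to one. ∎

**Proof of Proposition 2.** Take $D$ and $\mu$ from Lemma 2(a), and let $\chi$ be the coordinate of $(\mathcal X,D)$. The function $G=f_s/\mu$ is holomorphic on $D$. Hence $|c_j(G\circ\chi)|\le C_se^{-|j|s}$ for every $s<S$.

Choose $s$ with $(S-s)/(2s)<\beta$. Truncate the Fourier series at $|j|\le\lceil(\log n)/(2s)\rceil$, and write the result as $P\circ\chi$. With $\eta=n^{-\beta}$,

$$\sup_{\mathcal X}|G-P|=O(n^{-1/2}),\qquad \eta\sup_D|P|=O\big(n^{(S-s)/(2s)-\beta}\big)\to0 .$$

The normalization of $(1-\eta)f_b+\eta\mu P$ therefore lies in $\mathcal B$ for large $n$. Its ratio to $(1-\eta)f_b+\eta f_s$ is $1+O(\eta n^{-1/2})$, uniformly on $\mathcal X$. The total variation distance between the two $n$-fold products thus tends to zero. ∎

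### A.3 Proof of Proposition 3

Let $\nu$ be the mixing measure of $f$, so that

$$c_j(f\circ\chi)=\int c_j(e^{-t\chi})\,\nu(dt).$$

We dominate the integrands by squares whose integrals are controlled by the values of $f$ on $[a',b]$. Constants below do not depend on $f$, $\epsilon$ or $t$.

**Step 1: a bound for one exponential.** For real $y,v$, formula 16.21.4 of Abramowitz and Stegun (1964) gives

$$\Re\operatorname{dn}(y+iv,r')=\frac{\operatorname{dn}(y,r')\operatorname{cn}(v,r)\operatorname{dn}(v,r)}{1-\operatorname{dn}^2(y,r')\operatorname{sn}^2(v,r)} .$$

For $|v|<K(r)$, this increases with $\operatorname{dn}(y,r')$, which is smallest at $y=K(r')$. Consequently, for real $\theta$ and $|s|<S$,

$$-\Re\chi(\theta+is)\le\Lambda(s):=-\chi(is)\le-\sigma'.$$

The function $\Lambda$ is real, smooth and even, so $\Lambda'(0)=0$. Shifting the contour yields

$$\sum_{j\ge k}|c_j(e^{-t\chi})|\le\frac{e^{t\Lambda(s)-ks}}{1-e^{-s}},\qquad t\ge0,\quad 0<s<S.\tag{14}$$

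**Step 2: large $t$.** Since $\chi(0)=a'$, we can fix $s_2>0$ with $a_2=\chi(is_2)>a$. Put $a_1=(a+a_2)/2$ and $L=2S/(a_2-a_1)$. As $f$ is a nonincreasing density, $f(a_1)\le1/(a_1-a)$. By (14) with $s=s_2$, the range $t>Lk$ contributes at most

$$C\int_{t>Lk}e^{-ta_2}\nu(dt)\le Ce^{-Lk(a_2-a_1)}f(a_1)\le C\epsilon^2.\tag{15}$$

**Step 3: squares.** Let $A_j(t)=c_j(e^{-t\chi/2})$, which is real and even in $j$. By Fubini's theorem,

$$\int A_j^2\,d\nu=\frac1{4\pi^2}\int_{-\pi}^{\pi}\!\int_{-\pi}^{\pi} f\Big(\frac{\chi(\theta)+\chi(\tilde\theta)}2\Big)e^{-ij(\theta+\tilde\theta)}\,d\theta\,d\tilde\theta .$$

The argument of $f$ lies in $[a',b]$. Replacing $f$ by $f_b$ therefore changes this expression by at most $\epsilon$. A contour shift with $s\uparrow S$ gives $A_j(t)^2\le e^{-t\sigma'-2|j|S}$, and $\int e^{-t\sigma'}\nu_b(dt)<\infty$. Thus

$$\int A_j^2\,d\nu\le\epsilon+Ce^{-2|j|S}.\tag{16}$$

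**Step 4: domination for $t\le Lk$.** Fix $\beta>0$ and $s_1<S$ with

$$(1-3\beta)(1+\gamma)\ge1,\qquad(1+\gamma)s_1>S.\tag{17}$$

Parseval's identity gives, for $|s|<S$,

$$W(s):=\sum_{j\in\mathbb Z}A_j(t)^2e^{2js}=\frac1{2\pi}\int_{-\pi}^\pi e^{-t\Re\chi(\theta+is)}d\theta\le e^{t\Lambda(s)}.$$

For $0\le s\le s_1$, restrict the integral to $|\theta|\le1/k$. There, $t|\chi(\theta+is)-\chi(is)|\le C$. Using the evenness of $A_j$, we obtain

$$\sum_{j\ge0}A_j(t)^2e^{2js}\ge\tfrac12W(s)\ge\frac{e^{t\Lambda(s)}}{Ck}.\tag{18}$$

We now locate the indices that carry this sum, by exponential tilting as in Cramér's theorem. If $t\Lambda'(s)=(1-2\beta)k$ has a solution in $(0,s_1]$, let $s$ be the smallest one (Case 1). Otherwise, let $s=s_1$ (Case 2).

In both cases, $t\Lambda'(s)\le(1-2\beta)k$. Also, $s\ge s_0$ for a constant $s_0>0$, since in Case 1 we have $\Lambda'(s)\ge(1-2\beta)/L$, whereas $\Lambda'(0)=0$.

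Fix $0<\Delta<\min\{s_0,(S-s_1)/2\}$, small enough that the Taylor remainders $Ct\Delta^2$ below are at most $\beta k\Delta/2$. In both cases,

$$\sum_{2j>(1-\beta)k}A_j^2e^{2js}\le e^{-(1-\beta)k\Delta}W(s+\Delta)\le e^{t\Lambda(s)-\beta k\Delta/2}.$$

In Case 1, we also have

$$\sum_{2j<(1-3\beta)k}A_j^2e^{2js}\le e^{(1-3\beta)k\Delta}W(s-\Delta)\le e^{t\Lambda(s)-\beta k\Delta/2}.$$

For large $k$, these sums are negligible in (18). Define

$$\mathcal J_1=\{j:(1-3\beta)k\le2j\le(1-\beta)k\},\qquad\mathcal J_2=\{j:0\le2j\le(1-\beta)k\}.$$

In Case $i$, it follows that $e^{t\Lambda(s)}\le Ck\sum_{j\in\mathcal J_i}A_j^2e^{2js}$. Substituting in (14) gives, for every $t\le Lk$,

$$\sum_{j\ge k}|c_j(e^{-t\chi})|\le Ck\Big\{e^{-\beta ks_0}\sum_{j\in\mathcal J_1}A_j(t)^2+\sum_{j\in\mathcal J_2}e^{-(k-2j)s_1}A_j(t)^2\Big\}.$$

**Step 5: integration.** Integrate the last inequality against the nonnegative measure $\nu$ and use (16). The range $t\le Lk$ contributes at most

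$$Ck^2\Big\{e^{-\beta ks_0}\big(\epsilon+e^{-(1-3\beta)kS}\big)+\epsilon e^{-\beta ks_1}+e^{-ks_1}\Big\}.$$

By (17) and the definition of $k$, this is $O(\epsilon^{1+2\gamma'})$ for some $\gamma'\in(0,1/2)$. Adding (15) proves the proposition. ∎

### A.4 Proof of Theorem 2

**Part (i).** The Dvoretzky–Kiefer–Wolfowitz inequality (Massart, 1990) gives

$$\mathbb P_{0,f}(f\notin\mathcal C)\le2e^{-2n_0d_n^2}=\alpha/n.$$

Condition on a pilot sample for which $f\in\mathcal C$. If (6) is infeasible, the test does not reject. Otherwise, $T-\delta_f$ is a sum of independent centered variables bounded by $2\epsilon_n$, with total variance at most one. Since $\delta_f\le\epsilon_n$, the event (8) has conditional probability at most $\alpha(1-1/n)$. The two bounds add to $\alpha$.

**Part (ii).** Let the true background be any sequence $f_*\in\mathcal U_n$. The distribution function of the physics data is within $\eta_n=o(d_n)$ of that of $f_*$. Hence $f_*\in\mathcal C$ with probability tending to one. We condition on a pilot sample in this event; all bounds below are uniform over such samples.

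Let $\psi_1,\psi_2$ be real Schwartz functions. If $\kappa<\infty$, require $\widehat\psi_1=0$ on $[-\kappa',\kappa']$ for some $\kappa'>\kappa$. If $\kappa=\infty$, take $\psi_1=0$. Such pairs approximate $(\varphi_>,\varphi_<)$ in $L^2$. We use them to construct feasible weights.

For $\mathcal A$, use the coordinate of $(I,D)=(\mathcal X,\Omega)$. For $\mathcal M$, use $I=[a',b]$ and $D=\{\Re z>\sigma'\}$, where $a<a'<x_0$ and $\sigma<\sigma'<a'$. When $\kappa<\infty$, continuity of (2) lets us choose these so that

$$\tau\rho'(x_0)/2<\kappa'.\tag{19}$$

**Step 1: the plausible backgrounds.** All $f\in\mathcal B$ are uniformly bounded on a fixed complex neighborhood of $I$. For $\mathcal M$, this follows from $|f(z)|\le f(a_1)\le1/(a_1-a)$ on $\Re z\ge a_1$, for $a<a_1<a'$. By Cauchy's estimates, derivatives of each fixed order are uniformly bounded on $I$.

For $f\in\mathcal C$, let $G$ be the difference between the distribution functions of $f$ and $f_b$. At grid points, $|G|\le2d_n+n^{-1/2}\log n$. The grid spacing is $O(1/n)$, so $\sup_I|G|=O(n^{-1/2}\log n)$. The Landau–Kolmogorov inequality on $I$ states that, for integers $j\ge2$,

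$$\|G'\|_\infty\le C_j\big(\|G\|_\infty+\|G\|_\infty^{1-1/j}\|G^{(j)}\|_\infty^{1/j}\big).$$

Thus, for every $\beta>0$ and all large $n$,

$$\sup_{f\in\mathcal C}\sup_I|f-f_b|\le n^{-1/2+\beta}.\tag{20}$$

It follows that, for every $\gamma>0$, there is a $\gamma''>0$ such that, for large $n$,

$$\sup_{f\in\mathcal C}\ \sum_{|j|\ge(1+\gamma)(\log n)/(2S)}|c_j(f\circ\chi)|\le n^{-1/2-\gamma''}.\tag{21}$$

For $\mathcal A$, this follows from $|c_j(f\circ\chi)|\le Me^{-|j|S}$. For $\mathcal M$, apply Proposition 3 with $\epsilon=n^{-1/2+\beta}$, taking $\beta$ so small that $(1/2-\beta)(1+\gamma')>1/2$.

**Step 2: feasible weights.** Let $\Psi_1$ be obtained from $\psi_1$ by Lemma 1. Define, on $I$,

$$g_1(x)=\Psi_1(\theta(x))\,\frac{\theta'(x)\sin^2\theta(x)}{\theta'(x_n)\sin^2\theta_n},\qquad g_2(x)=\psi_2\Big(\frac{x-x_n}{w}\Big),$$

and set both to zero elsewhere. The factor $\theta'\sin^2\theta$ is bounded because the zeros of $\chi'$ are simple. Hence $g_1,g_2$ have profiles $\psi_1,\psi_2$.

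Suppose $\psi_1\ne0$. The Fourier coefficients of $\Psi_1\sin^2\theta$ are $O(w)$ and vanish for $|j|<\kappa'/\omega-2$. By (19), this threshold eventually exceeds $(1+\gamma)(\log n)/(2S)$ for some $\gamma>0$. Changing variables to $\theta$ and using Parseval's identity and (21), we get

$$\sup_{f\in\mathcal C}\Big|\int g_1f\Big|\le Cwn^{-1/2-\gamma''}.\tag{22}$$

This is trivial if $\psi_1=0$.

Put $p_n=n_1/(n_1+m)$ and consider

$$h_1=\lambda_n\{g_1+(1-p_n)g_2\},\qquad h_2=-\lambda_np_ng_2 .$$

Then $n_1h_1+mh_2=\lambda_nn_1g_1$. Using (10) and $mp_n^2=n_1p_n(1-p_n)$,

$$V_{f_b}=\lambda_n^2\,nwf_b(x_0)\{v+o(1)\},\qquad v=\|\psi_1+(1-p)\psi_2\|^2+p(1-p)\|\psi_2\|^2 .$$

Since $\mathcal E>0$, we have $v>0$ for pairs close to $(\varphi_>,\varphi_<)$. Choose $\lambda_n>0$ so that $V_{f_b}=1-\epsilon_n/2$. Then $\lambda_n\asymp(nw)^{-1/2}=o(\epsilon_n)$, which gives the bound on $|h_1|$ and $|h_2|$ in (6).

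By (20), $V_f=V_{f_b}+O(n^{-1/4})$ uniformly on $\mathcal C$. By (22), $|\delta_f|=O(n^{-\gamma''})$ uniformly on $\mathcal C$. Both errors are $o(\epsilon_n)$, so (6) holds for large $n$.

**Step 3: the optimal value.** For these weights, $\int h_1f=O(\lambda_nw)$ uniformly on $\mathcal C$. The objective (7) therefore equals

$$\lambda_n\{\langle\psi_1+(1-p)\psi_2,\varphi\rangle+o(1)\}.$$

As $(\psi_1,\psi_2)\to(\varphi_>,\varphi_<)$, both this inner product and $v$ tend to $\mathcal E\|\varphi\|^2$. Letting first $n\to\infty$ and then the pair converge, we conclude that the weights selected by the test satisfy

$$\int h_1(f_s-f_*)\ge\{1-o(1)\}\,\|\varphi\|\sqrt{\frac{\mathcal E}{nwf_b(x_0)}}.\tag{23}$$

**Step 4: power.** Under $\mathbb P_{\eta_n,f_*}$, the conditional mean of $T$ is

$$\delta_{f_*}+n_1\eta_n\int h_1(f_s-f_*)\ge u\sqrt{\mathcal E}-o(1).$$

The ratio of the physics density to $f_*$ tends to one uniformly. By (6), the conditional variance of $T$ therefore tends to one. The summands are bounded by $\epsilon_n\to0$, so the Berry–Esseen theorem applies uniformly. The threshold in (8) is at most $z_\alpha+o(1)$, and the result follows. ∎

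### A.5 Proof of Theorem 3

Here $\ell\sim\log\log n$, and $\epsilon_n=1/\log n$ for large $n$. Write $f_{s,x}$ for the signal density centered at $x$.

**Part (i).** Since $\log N\sim\ell$, inequality (9) bounds the critical value by $\{1+o(1)\}\sqrt{2\ell}$. By compactness, it suffices to consider true locations $x_n\to x_0\in J$ and backgrounds $f_*\in\mathcal U_n$.

Let $\tilde x_n$ be the nearest grid point. As $\eta(x_n)=o(d_n)$, we again have $f_*\in\mathcal C$ with probability tending to one. The weights selected at $\tilde x_n$ then satisfy (23) for $f_{s,\tilde x_n}$.

We have $|x_n-\tilde x_n|=o(w)$, and translation is continuous in $L^2$. The Cauchy–Schwarz inequality gives

$$\Big|\int h_1(f_{s,x_n}-f_{s,\tilde x_n})\Big|\le\operatorname{Var}_{f_*}(h_1)^{1/2}\Big(\int\frac{(f_{s,x_n}-f_{s,\tilde x_n})^2}{f_*}\Big)^{1/2}=o\big((nw)^{-1/2}\big).$$

Thus $T$ has conditional mean at least $\{c-o(1)\}\sqrt{2\ell}$ and conditional variance $1+o(1)$. Chebyshev's inequality proves (i).

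**Part (ii).** We use the truncated second moment method (see Ingster and Suslina, 2003). Fix $x_0$ interior to $J$. By (13) and continuity of $\mathcal E(\cdot)$, there are an admissible $\psi$, an interval $J_0\subset J$ around $x_0$, and $c_1<1$ such that Lemma 2(b) holds uniformly on $J_0$ and

$$c^2\mathcal D(\psi)/\mathcal E(x)\le c_1,\qquad x\in J_0 .$$

Let $g_{n,x}$ be the function in Lemma 2(b) centered at $x$, and let $f_x$ be the normalization of $f_b-(\eta(x)/w)g_{n,x}$. Since $\eta(x)/w=O(\sqrt{\ell\log n/n})$, we have $f_x\in\mathcal U_n$ for large $n$.

Put $Q_x=\mathbb P^x_{\eta(x),f_x}$ and $L_x=dQ_x/d\mathbb P_{0,f_b}$. Under $Q_x$, write the densities of the two samples as $f_b(1+r_x)$ and $f_b(1+r_x')$. Their profiles are $\varphi-\psi$ and $-\psi$. Define

$$R(x,y)=\int(nr_xr_y+mr_x'r_y')f_b .$$

By independence, $\mathbb E_{0,f_b}L_xL_y\le e^{R(x,y)}$. The calculation in (11) also holds for $u$ of order $\sqrt\ell$, and gives $R(x,x)\le\{2c_1+o(1)\}\ell$ uniformly on $J_0$.

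Under $Q_x$, the variable $\log L_x$ has mean at most $\{c_1+o(1)\}\ell$ and variance $O(\ell)$. Fix $c_2\in(c_1,1)$ and let $B_x=\{L_x\le w^{-c_2}\}$. By Chebyshev's inequality, $Q_x(B_x)\to1$ uniformly.

The pointwise bound in Lemma 2(b) and the integrability of $\varphi$ give, for every $z\in\mathcal X$,

$$\int_{J_0}\{|r_x(z)|+|r_x'(z)|\}\,dx\le C\sup_{J_0}\eta .$$

Since $m=O(n)$, it follows that $\iint_{J_0^2}|R|=O(w\ell)$. The set of pairs with $|R(x,y)|>1/\ell$ therefore has area $O(w\ell^2)$. On that set, we use the bound $\mathbb E_{0,f_b}[L_x\mathbf 1_{B_x}L_y]\le w^{-c_2}$.

For $\tilde L=|J_0|^{-1}\int_{J_0}L_x\mathbf 1_{B_x}dx$, we obtain

$$\mathbb E_{0,f_b}\tilde L\to1,\qquad\mathbb E_{0,f_b}\tilde L^2\le e^{1/\ell}+O(w^{1-c_2}\ell^2)\to1 .$$

Hence $\tilde L\to1$ in $L^2$. The untruncated average of $L_x$ dominates $\tilde L$ and has mean one, so it tends to one in $L^1$. The average power of any test over the laws $Q_x$ is thus within $o(1)$ of its size at $f_b$, which proves (ii). ∎
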